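\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{microtype}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\df}{\mathrel{\mathop:}=}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Unconditional Tight Bounds for Block-Structured Integer Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Tree-fold and multi-stage integer programs have constraint matrices that are transposes of each other, yet the best algorithms for them are an exponential apart. The known proofs that this gap is necessary assume the Exponential Time Hypothesis, whose refutation has now been announced.
We prove the gap without any hypothesis for the general problem these algorithms solve: minimizing a separable convex function given by an oracle.
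If the entries are bounded by $\Delta\ge 2$, then every algorithm, deterministic or randomized, needs $2^{\Delta^{\Omega(2^d)}}$ queries at primal tree-depth $d$, and $\Delta^{\Omega(2^d)}$ queries at dual tree-depth $d$.
We give a new algorithm that matches the second bound, so the optimal parameter dependence of the running time is $\Delta^{\Theta(2^d)}$.
Moreover, for \emph{every} integer program, one combinatorial quantity determines the number of queries up to a polynomial in the input size.
For linear objectives, our multi-stage instances need linear and semidefinite formulations of triple-exponential size.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Block structure is one of the few known reasons for an integer program with many variables to be tractable. We consider the \emph{integer program (IP)}
\begin{equation}
\label{IP}\tag{IP}
\min\Big\{f(x)=\sum_{j=1}^n f_j(x_j):\ Ax=b,\ l\le x\le u,\ x\in\Z^n\Big\},
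\end{equation}
where each $f_j$ is convex, i.e., $f_j(t-1)+f_j(t+1)\ge 2f_j(t)$.
As is standard for this problem~\cite{HS90,theory}, the objective is given by an oracle: a \emph{query} $(j,t)$ returns $f_j(t)$.
We write $X$ for the feasible set, $|I|$ for the encoding length of $(A,b,l,u)$, and $\Delta\ge2$ for a bound on the absolute values of the entries of $A$.

The structure of $A$ is described by two graphs. The \emph{primal graph} has the columns as vertices, two of them being adjacent if they have non-zero entries in a common row. The \emph{dual graph} is the primal graph of $A^\intercal$.

\begin{definition}[Type of a graph]
Let $\sigma=(\sigma_1,\dots,\sigma_\tau)\in\Z_{\ge0}^\tau$. For $\tau=0$, only the graph without vertices has \emph{type} $\sigma$. For $\tau\ge1$, a graph has type $\sigma$ if one can delete at most $\sigma_1$ vertices so that every remaining component has type $(\sigma_2,\dots,\sigma_\tau)$.
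\end{definition}

\begin{definition}[Multi-stage and tree-fold matrices]
Let $\sigma\in\Z^\tau_{\ge1}$. A matrix is \emph{multi-stage} with stage sizes $\sigma$ if its primal graph has type $\sigma$. It is \emph{tree-fold} with level sizes $\sigma$ if its dual graph has type $\sigma$. For $\tau=2$, these matrices are called \emph{$2$-stage stochastic} and \emph{$n$-fold}, respectively.
\end{definition}

Up to permutations and padding with zeros, these are the usual recursive block forms. Throughout, we put
\[
S_j\df\prod_{i=1}^j(\sigma_i+1),\qquad S\df S_\tau,\qquad S'\df\prod_{i=2}^\tau(\sigma_i+1).
\]

The algorithmic theory of these classes began with~\cite{AH07,DHOW08} and was developed in~\cite{HOR13,KLO18,EHK18,Klein22,KR22}, among others.
It is built on the Graver basis of $A$. Let $g_\infty(A)$ and $g_1(A)$ be the largest $\ell_\infty$- and $\ell_1$-norm of its elements.
Eisenbrand et al.~\cite{theory} solve~\eqref{IP} with parameter dependence $(2g_\infty(A))^{O(\|\sigma\|_1)}$ for multi-stage matrices, and $(\Delta g_1(A))^{O(\|\sigma\|_1)}$ for tree-fold matrices.
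For constant sizes $\sigma_i$, the first bound is triple-exponential in the number of stages~\cite{KR22}, while the second is only double-exponential in the number of levels.

Hunkenschr\"oder, Klein, Kouteck\'y, Lassota, and Levin~\cite{HKKLL24} asked whether this gap is inherent, and gave two kinds of evidence that it is.
First, extending~\cite{KPW20,JKL21}, they proved triple- and double-exponential lower bounds under the Exponential Time Hypothesis (ETH).
Second, they proved lower bounds on $g_\infty(A)$ and $g_1(A)$.
Neither kind settles the question.
Subexponential algorithms for \textsc{3-Sat} were announced in 2026; see~\cite{OpenAI26} and the accounts in~\cite{After26,MIT26}. The reductions can be rerun from other hypotheses, but their conclusions remain conditional.
The norm bounds are unconditional, but they only restrict algorithms that pay for the norm. Their witnesses have a one-dimensional kernel, so optimizing over them is easy.

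We answer the question for~\eqref{IP} with no hypothesis and no restriction on the algorithm.
\begin{enumerate}
\item (\textbf{Theorem~\ref{thm:multi}}) Multi-stage IPs require $2^{\Delta^{\Omega(S')}}$ queries, even if all costs but one are linear and known. For $2$-stage stochastic IPs with stage sizes $(1,s)$, the bound is $2^{(s\Delta)^{\Omega(s)}}$, which is optimal.
\item (\textbf{Theorem~\ref{thm:tree}}) Tree-fold IPs require $\Omega(\Delta^{S/3-1})$ queries. In particular, $n$-fold IPs require $\Omega(\Delta^{\sigma_1\sigma_2/2})$ queries.
\item (\textbf{Theorem~\ref{thm:alg}}) Tree-fold IPs with bounded level sizes can be solved in time $\Delta^{O(S)}|I|^{O(1)}$, for any number of levels. By the previous item, this is optimal up to the constant in the exponent.
\end{enumerate}
For dual tree-depth $d$, the third item gives the dependence $\Delta^{O(2^d)}$. The best bounds we know of are $\Delta^{O(d2^d)}$ for~\eqref{IP}~\cite{theory}, and $2^{O(d2^d)}\Delta^{O(2^d)}$ for linear objectives~\cite{CEHRW21}.

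The main idea of the lower bounds is to create a large \emph{tie}. We construct an objective with very many minimizers, which all differ in one variable whose cost is strictly convex. That cost can be lowered at any single value without losing convexity, and an algorithm has to find out where this happened.
The work lies in cancelling a strictly convex cost exactly, using only block-structured constraints.
We call the size of the largest tie the \emph{tie number} $\omega(X)$, and show that ties are the only obstacle.
\begin{enumerate}
\item[4.] (\textbf{Lemma~\ref{lem:dip}} and \textbf{Theorem~\ref{thm:query}}) For every feasible set $X$, the number of queries needed is $\omega(X)$, up to a factor polynomial in $|I|$. Moreover, $\omega(X)\le g_\infty(A)+1$.
\end{enumerate}

Our lower bounds on the running time use the oracle. They do not apply to explicit linear objectives, where a superpolynomial bound would separate P from NP. For linear objectives we instead bound the size of every linear or semidefinite reformulation (Corollary~\ref{cor:xc}).

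The unconditional bound previously known for these classes is of order $n\log\|u-l\|_\infty$~\cite{HKLV25}, and does not grow with the parameters.
For general convex objectives, the number of queries is known to be governed by Helly numbers~\cite{BO17}. Those lower bounds hide information in a function of all variables, which a separable objective does not allow.
We use several ideas from earlier work: the reordering of banded matrices from~\cite{HKKLL24}, the use of one scenario per modulus from~\cite{Klein22,JKL21}, and, in Section~\ref{sec:query}, arguments of Doignon and Bell~\cite{Doignon73,Bell77} and of Clarkson~\cite{Clarkson95}.

Section~\ref{sec:ties} introduces our tools. Sections~\ref{sec:multi} and~\ref{sec:tree} contain the lower bounds, and Sections~\ref{sec:alg} and~\ref{sec:query} the upper bounds. Section~\ref{sec:td} restates the results for tree-depth.

\section{About Ties and Chains}
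\label{sec:ties}

We call $f_j$ \emph{strictly convex} if $f_j(t-1)+f_j(t+1)>2f_j(t)$ for all $l_j<t<u_j$.

\begin{definition}[Tie number]
The \emph{tie number} $\omega(X)$ of a non-empty feasible set $X$ is the maximum of
\[
\big|\{x_j:\ x \text{ minimizes } f \text{ over } X\}\big|
\]
over all indices $j$ and all separable convex $f$ for which $f_j$ is strictly convex.
\end{definition}

\begin{lemma}
\label{lem:dip}
Suppose that an algorithm finds, for every separable convex objective, a minimizer over $X$ with probability at least $2/3$. Then it makes at least $\frac23\omega(X)-1$ queries in the worst case.
\end{lemma}

\begin{proof}
Let $f$ and $j$ attain the maximum, and let $T$ be the set of values of $x_j$ on the minimizers. For $t\in T$, let $f^t$ arise from $f$ by lowering $f_j(t)$ by $\varepsilon$. If $\varepsilon>0$ is at most the smallest second difference of $f_j$, then $f^t$ is separable convex. All its minimizers satisfy $x_j=t$.

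Suppose that the algorithm makes at most $q$ queries, and fix its random bits. Its run on $f$ queries at most $q$ values of $f_j$ and outputs one point. If $t$ is neither a queried value nor the $j$-th coordinate of the output, then the run on $f^t$ is the same, and its output is wrong. Hence the algorithm succeeds on at most $q+1$ of the functions $f^t$. Averaging over the random bits gives $(q+1)/|T|\ge2/3$. \qed
\end{proof}

The proof allows the algorithm to know $X$ and all $f_i$ with $i\neq j$. It also covers oracles that evaluate or compare values of $f$, since each such call can be simulated by two queries to $f_j$.

To verify the structure of our matrices, we use a variant of~\cite[Lemma~1]{HKKLL24}.

\begin{definition}[Chain]
A graph is an \emph{$(N,a)$-chain} if its vertices can be listed as $V_1,v_1,V_2,\dots,v_{N-1},V_N$, where each $V_i$ is a set of at most $a$ vertices and no edge jumps over one of the \emph{joints} $v_i$.
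\end{definition}

\begin{lemma}
\label{lem:chain}
Let $\tau\ge 1$ and $\sigma\in\Z_{\ge0}^\tau$. Every $(S_{\tau-1},\sigma_\tau)$-chain has type $\sigma$. In particular, the path with $S-1$ vertices has type $\sigma$.
\end{lemma}

\begin{proof}
For $\tau=1$ we have $S_0=1$, and we delete $V_1$. For $\tau>1$, put $N\df S_{\tau-1}/(\sigma_1+1)$ and delete the joints $v_N,v_{2N},\dots,v_{\sigma_1N}$. What remains is a disjoint union of $(N,\sigma_\tau)$-chains. By induction they have type $(\sigma_2,\dots,\sigma_\tau)$, and subgraphs inherit types. \qed
\end{proof}

Finally, we recall the facts about Graver bases that the upper bounds need; see~\cite{theory}. Vectors $g,h$ are \emph{sign-compatible} if $g_jh_j\ge0$ for all $j$. The \emph{Graver basis} of $A$ consists of the non-zero integer kernel vectors that are not a sum of two non-zero sign-compatible integer kernel vectors.
\begin{description}
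\item[(G1)] Every integer kernel vector is a sum of pairwise sign-compatible Graver elements. It is also a non-negative real combination of at most $n$ such elements.
\item[(G2)] If $g,h$ are sign-compatible, then $f(x+g)+f(x+h)\le f(x)+f(x+g+h)$. The inequality is strict if $g_jh_j\ne0$ for some strictly convex $f_j$.
\item[(G3)] A tree-fold matrix with level sizes $\sigma$ has $g_1(A)\le(2\|\sigma\|_\infty\Delta+1)^{S-1}$.
\end{description}
Fact (G3) follows by induction from the bound in~\cite{EHK18}: adding $r$ rows to a matrix with $g_1\le G$ gives a matrix with $g_1\le G(2r\Delta G+1)^r$.

\section{Multi-Stage Integer Programming}
\label{sec:multi}

This section proves the harder side of the gap.

\begin{theorem}[An unconditional lower bound for multi-stage IPs]
\label{thm:multi}
Let $\Delta\ge2$ and $\sigma\in\Z^\tau_{\ge1}$, where $S'$ is at least an absolute constant. There are an integer $k\ge\Delta^{S'/5}$ and a multi-stage IP with stage sizes $\sigma$, entries bounded by $\Delta$, and $|I|\le k^{O(1)}$, on which every algorithm makes $\Omega(2^k)$ queries. This holds even if all costs are linear and known, except that of one first-stage variable.
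For $\sigma=(1,s)$, one can take $k\ge(s\Delta)^{\Omega(s)}$.
\end{theorem}

Since $|I|$ is polynomial in $k$, the bound falls on the parameter dependence.

\begin{corollary}
\label{cor:multi}
If an algorithm solves all multi-stage IPs in time $F(\sigma,\Delta)|I|^{O(1)}$, then $F(\sigma,\Delta)\ge2^{\Delta^{\Omega(S')}}$ for all sufficiently large $S'$.
\end{corollary}

\paragraph*{Proof idea (of Theorem~\ref{thm:multi}).}
There is a single first-stage variable $\xi$. A scenario can compute the residue of $\xi$ modulo any number below $Q=\Delta^{\Omega(S')}$. With linear costs on these residues, we can add any function of period below $Q$ to the objective.
We give $\xi$ a quadratic cost and cancel it by such functions.
The Chinese remainder formula writes $\xi$ as a sum of terms, each depending on one prime, as long as this sum does not wrap around. Squaring the formula writes $\xi^2$ as a sum of terms, each depending on two primes. All values of $\xi$ without wrap-around will be tied.

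\begin{proof}[of Theorem~\ref{thm:multi}]
Put $S''\df\sigma_2\prod_{i=3}^\tau(\sigma_i+1)\ge S'/2$, $L\df S''-2$, and $Q\df\Delta^L$.

\emph{Computing residues.}
Let $2\le q<Q$ and $0\le\rho<q$. Write $q=\sum_{i=1}^Lc_i\Delta^{L-i}$ with digits $0\le c_i<\Delta$. The scenario $(q,\rho)$ has its own variables $y,v_1,\dots,v_L,z$. With $v_0\df0$, its constraints are
\begin{equation}
\label{eq:scenario}
v_i=\Delta v_{i-1}+c_iy\quad(i=1,\dots,L),\qquad \xi-\rho=v_L+z,\qquad 0\le z\le q-1.
\end{equation}
The first $L$ equations give $v_L=qy$. Hence every integer $\xi$ has exactly one extension, and in it $z$ takes the value
\[
z_{q,\rho}=(\xi-\rho)\bmod q .
\]

Any collection of such scenarios forms a multi-stage matrix with stage sizes $\sigma$. Indeed, deleting $\xi$ from the primal graph separates the scenarios. Deleting $y$ from a scenario leaves the path $v_1,\dots,v_L,z$ with $S''-1$ vertices. By Lemma~\ref{lem:chain}, this path has type $(\sigma_2-1,\sigma_3,\dots,\sigma_\tau)$, so the scenario has type $(\sigma_2,\dots,\sigma_\tau)$.

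\emph{Periodic functions are affine.}
Read the second index of $z_{q,\rho}$ modulo $q$. The difference $z_{q,\rho+1}-z_{q,\rho}$ equals $q-1$ if $\xi\equiv\rho\pmod q$, and $-1$ otherwise. So the indicator of this congruence is
\begin{equation}
\label{eq:indicator}
[\xi\equiv\rho \!\!\pmod q]=\frac{1+z_{q,\rho+1}-z_{q,\rho}}{q}.
\end{equation}
Thus, if the scenarios $(q,\rho)$ are present for all $\rho$, then every function of $\xi$ with period $q$ is an affine function of the variables $z_{q,\rho}$.

\emph{The instance.}
Let $P\df\lfloor\sqrt Q\rfloor$, and let $p_1,\dots,p_k$ be the primes in $(P/2,P]$. They are odd, so $k\le P/2$ and
\begin{equation}
\label{eq:primes}
\sum_{i=1}^k\frac1{p_i}<1 .
\end{equation}
Put $M\df p_1\cdots p_k$ and $M_i\df M/p_i$. The instance consists of all scenarios $(q,\rho)$ with $q=p_i$ or $q=p_ip_j$, $i<j$. All these moduli are below $Q$. We impose $0\le\xi\le M-1$. The variables that have no bounds so far get the bounds $\pm Q^2M$, which are never violated.

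\emph{The tie.}
Let $a_i(\xi)\in\{0,\dots,p_i-1\}$ be defined by $a_i(\xi)M_i\equiv\xi\pmod{p_i}$, and let
\[
V(\xi)\df\sum_{i=1}^k a_i(\xi)M_i .
\]
Then $V(\xi)\equiv\xi\pmod M$ and $0\le V(\xi)<kM$. As $0\le\xi<M$, it follows that $V(\xi)\ge\xi$. With $\Lambda\df(k+1)M>V(\xi)+\xi$, we obtain
\begin{equation}
\label{eq:tie}
\big(\xi^2-\Lambda\xi\big)+\big(\Lambda V(\xi)-V(\xi)^2\big)=\big(V(\xi)-\xi\big)\big(\Lambda-V(\xi)-\xi\big)\ \ge\ 0,
\end{equation}
with equality exactly if $V(\xi)=\xi$.

The second bracket on the left is a linear combination of the functions $a_i$ and $a_ia_j$. These have period $p_i$ or $p_ip_j$. By~\eqref{eq:indicator}, the bracket is an affine function of the $z$-variables. So, up to an additive constant, the left-hand side of~\eqref{eq:tie} is a separable convex objective. It is strictly convex in $\xi$ and linear in all other variables.

For $J\subseteq\{1,\dots,k\}$, let $\xi_J\df\sum_{i\in J}M_i$. By~\eqref{eq:primes}, we have $\xi_J<M$. Moreover, $a_i(\xi_J)$ is $1$ for $i\in J$ and $0$ otherwise. Hence the $\xi_J$ are distinct and satisfy $V(\xi_J)=\xi_J$. They are all optimal, so $\omega(X)\ge2^k$, and Lemma~\ref{lem:dip} applies.

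\emph{The parameters.}
By Chebyshev's bounds, $k=\Omega(P/\log P)$. Since $P\ge\frac12\Delta^{S'/4-1}$, we get $k\ge\Delta^{S'/5}$ once $S'$ exceeds an absolute constant. There are at most $Q^2$ scenarios, and $\log M\le k\log P$. Hence $|I|\le Q^{O(1)}\le k^{O(1)}$. After multiplication by $M$, the objective has integer coefficients of the same polynomial length.

\emph{Two stages.}
For $\sigma=(1,s)$, the construction above has $Q=\Delta^{s-2}$. We give a second scenario that allows $Q=m^m$, where $m$ is the power of two with $4m\le s<8m$.
Let $H\in\{\pm1\}^{m\times m}$ be a Hadamard matrix, so that $H^\intercal H$ is $m$ times the identity. Write $q=\sum_{i=1}^mc_im^{m-i}$ with $0\le c_i<m$. Put $v_0\df0$ and $y_0\df0$, and replace the equations of~\eqref{eq:scenario} by
\begin{align*}
y_c&=y_{c-1}+y_1\quad(c=2,\dots,m-1), & h&=H\,(v_0,\dots,v_{m-1})^\intercal,\\
v_i&=(H^\intercal h)_i+y_{c_i}\quad(i=1,\dots,m), & \xi-\rho&=v_m+z .
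\end{align*}
Then $y_c=cy_1$ and $v_i=mv_{i-1}+c_iy_1$, so $v_m=qy_1$. This scenario has $3m\le s$ variables and entries bounded by $2$. The rest of the proof is unchanged. The larger of the two values of $Q$ is $(s\Delta)^{\Omega(s)}$. \qed
\end{proof}

The same instances are hard for reformulation methods, which do not depend on the objective. A \emph{linear formulation} of size $N$ of a polytope writes it as an affine image of a polyhedron with $N$ inequalities. A \emph{semidefinite formulation} of size $N$ writes it as an affine image of an affine slice of the cone of positive semidefinite $N\times N$ matrices.

\begin{corollary}
\label{cor:xc}
For the instances of Theorem~\ref{thm:multi}, every linear or semidefinite formulation of the convex hull of $X$ has size $2^{\Delta^{\Omega(S')}}$.
\end{corollary}

\begin{proof}
Let $\chi_i\df[\xi\equiv1\pmod{p_i}]$. By~\eqref{eq:indicator}, all products $\chi_i\chi_j$ with $i\le j$ are affine functions on $X$. By the Chinese remainder theorem, every $\chi\in\{0,1\}^k$ occurs. So the convex hull of $X$ maps affinely onto the convex hull of $\{\chi\chi^\intercal:\chi\in\{0,1\}^k\}$. This is the correlation polytope. Its linear formulations have size $2^{\Omega(k)}$~\cite{FMPTW15}, and its semidefinite formulations have size $2^{k^{\Omega(1)}}$~\cite{LRS15}. \qed
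\end{proof}

\section{Tree-Fold Integer Programming}
\label{sec:tree}

We turn to the transposed structure, where the bound is one exponential smaller.

\begin{theorem}[An unconditional lower bound for tree-fold IPs]
\label{thm:tree}
Let $\Delta\ge2$, $\sigma\in\Z^\tau_{\ge1}$, and
\[
L\df\Big\lfloor\frac{\sigma_\tau+1}2\Big\rfloor S_{\tau-1}-1\ \ge\ \frac S3-1 .
\]
There is a tree-fold IP with level sizes $\sigma$, entries bounded by $\Delta$, and $|I|\le(S\Delta)^{O(1)}$, on which every algorithm makes at least $\frac23\Delta^L-1$ queries.
\end{theorem}

\begin{corollary}
\label{cor:tree}
If an algorithm solves all tree-fold IPs in time $F(\sigma,\Delta)|I|^{O(1)}$, then $F(\sigma,\Delta)\ge\Delta^{S/3-O(\log S)}$ for all sufficiently large $S$. Every algorithm for $n$-fold IPs makes $\Omega(\Delta^{\sigma_1\sigma_2/2})$ queries on some instance of length $(\sigma_1\sigma_2\Delta)^{O(1)}$.
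\end{corollary}

\paragraph*{Proof idea (of Theorem~\ref{thm:tree}).}
We build a number $y_L$ from $L$ digits in base $\Delta$ by Horner's rule, and give it the cost $y_L^2$. The square of a single digit can be cancelled by linear costs on a unary encoding. The products of different digits are the difficulty, as we cannot afford one constraint per pair.
Instead, each Horner step gets one companion variable, whose square has the opposite cross term. The cross terms then cancel step by step, and the matrix stays banded.

\begin{proof}[of Theorem~\ref{thm:tree}]
We may assume $L\ge1$. For $i=1,\dots,L$, we introduce integer variables $y_i,w_i\in[-\Delta^L,\Delta^L]$ and binary variables $\beta_{i,1},\dots,\beta_{i,\Delta-1}$. We abbreviate $z_i\df\sum_{c=1}^{\Delta-1}c\,\beta_{i,c}$ and $y_0\df0$. The constraints are
\[
(M_i)\quad y_i=\Delta y_{i-1}+z_i,\qquad\qquad (R_i)\quad w_i=y_{i-1}-z_i .
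\]

\emph{The structure.}
List the rows as $R_1,M_1,R_2,M_2,\dots,R_L,M_L$. The variables $\beta_{i,c}$ and $w_i$ occur only in $R_i$ and $M_i$. The variable $y_i$ occurs only in $M_i$, $R_{i+1}$, and $M_{i+1}$. So no edge of the dual graph jumps over a row $M_i$.
Let $a\df\lfloor(\sigma_\tau+1)/2\rfloor$, so that $L=aS_{\tau-1}-1$. Take the $S_{\tau-1}-1$ rows $M_a,M_{2a},\dots$ as joints. They split the list into sets of at most $2a-1\le\sigma_\tau$ rows. By Lemma~\ref{lem:chain}, the matrix is tree-fold with level sizes $\sigma$.

\emph{The tie.}
Put $\lambda\df\Delta(\Delta+1)$. Every feasible point satisfies
\[
y_i^2+\Delta w_i^2=(\Delta y_{i-1}+z_i)^2+\Delta(y_{i-1}-z_i)^2=\lambda y_{i-1}^2+(\Delta+1)z_i^2 .
\]
Multiplying by $\lambda^{L-i}$ and summing over $i$, we get
\begin{equation}
\label{eq:telescope}
y_L^2+\Delta\sum_{i=1}^L\lambda^{L-i}w_i^2=(\Delta+1)\sum_{i=1}^L\lambda^{L-i}z_i^2 .
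\end{equation}
Consider the separable convex objective
\[
f\df y_L^2+\Delta\sum_{i=1}^L\lambda^{L-i}w_i^2-(\Delta+1)\sum_{i=1}^L\lambda^{L-i}\sum_{c=1}^{\Delta-1}c^2\beta_{i,c} .
\]
By~\eqref{eq:telescope}, on the feasible set it equals
\[
(\Delta+1)\sum_{i=1}^L\lambda^{L-i}\Big(\Big(\sum_c c\,\beta_{i,c}\Big)^2-\sum_c c^2\beta_{i,c}\Big).
\]
This is non-negative, and it is zero if, for each $i$, at most one $\beta_{i,c}$ is $1$. Such choices give all digit vectors $z\in\{0,\dots,\Delta-1\}^L$, and they respect the bounds on $y_i$ and $w_i$. So $y_L$ takes all values $0,\dots,\Delta^L-1$ on the minimizers. Its cost is strictly convex, hence $\omega(X)\ge\Delta^L$, and Lemma~\ref{lem:dip} applies. There are $L(\Delta+1)$ variables, and all numbers have $O(L\log\Delta)$ bits. \qed
\end{proof}

For $\Delta=2$, the instance has $n=3L$ variables and constant bandwidth. So even banded IPs with entries in $\{0,\pm1,\pm2\}$ require $\Omega(2^{n/3})$ queries.

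\section{A Matching Algorithm for Tree-Fold IPs}
\label{sec:alg}

The known algorithms pay $g_1(A)^{O(\|\sigma\|_1)}$, which leaves a factor $\tau$ between their exponent and that of Theorem~\ref{thm:tree}, even for constant level sizes. We now remove this factor. As usual, the block structure is given with the input, and we count queries and arithmetic operations.

\begin{theorem}[An algorithm for tree-fold IPs]
\label{thm:alg}
Let $s\df\|\sigma\|_\infty$. A tree-fold IP with level sizes $\sigma$ and a separable convex objective can be solved in time $(s\Delta)^{O(sS)}|I|^{O(1)}$. For bounded level sizes, this is $\Delta^{O(S)}|I|^{O(1)}$.
\end{theorem}

\paragraph*{Proof idea.}
The standard dynamic program stores one partial sum for each row on a path from the root, and each sum ranges up to $\Delta g_1(A)$. However, the subproblem at depth $j$ has a far smaller Graver norm than $A$: its logarithm decays roughly like $2^{-j}$.
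To benefit from this, we only ever change the right-hand side of a subproblem by one unit, and repair an optimal solution. The repair needs a small table. The table sizes multiply along a path, and their logarithms form a convergent series.

The repair relies on the following standard sensitivity argument.

\begin{lemma}
\label{lem:sens}
Let $x$ be optimal for an IP with matrix $A'$. Change the IP in one of two ways, such that it still has an optimal solution.
\begin{itemize}
\item[$i)$] If one bound is relaxed by $1$, then some new optimum is within $\ell_1$-distance $g_1(A')$ of $x$.
\item[$ii)$] If the right-hand side changes by $e\in\{\pm e_i\}$, then some new optimum is within $\ell_1$-distance $g_1(A'\,|\,{-e})$ of $x$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x'$ be a new optimum.
In case $i)$, we may assume that $x'$ violates the old bound. Decompose $x'-x$ by (G1), and let $g$ be a summand that is non-zero in the relaxed coordinate.
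In case $ii)$, decompose the kernel vector $(x'-x,1)$ of $(A'\,|\,{-e})$, and let $(g,1)$ be the summand whose last entry is non-zero.
In both cases, put $h\df x'-x-g$. Then $x+h$ is feasible for the old IP, so $f(x+h)\ge f(x)$. Also, $x+g$ is feasible for the new IP, and (G2) gives $f(x+g)\le f(x')$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:alg}]
We first treat IPs with $b=0$ and $l\le0\le u$, in time proportional to $\|u-l\|_1$. Scaling then gives the general case.

\emph{Subproblems.}
Delete zero rows. The block structure is a rooted tree, with the root at depth $1$, in which a node at depth $j$ owns at most $\sigma_j$ rows. The support of each column lies on a path from the root. By adding nodes that own no rows, we may assume that all leaves have depth $\tau$. Assign each column to a leaf whose path contains its support.

For every leaf and every row on its path, add an unbounded \emph{slack} variable, whose column is the unit vector of that row, and assign it to the leaf. We minimize first the $\ell_1$-norm of the slack and then $f$. Costs are thus lexicographically ordered pairs, for which (G2) and Lemma~\ref{lem:sens} remain valid. As $0$ is feasible, optimal solutions of the whole IP use no slack. The number of columns is now $n\,S^{O(1)}$.

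For a node $v$ at depth $j$ and an integer vector $w$, let $P_v(w)$ be the following IP. Its variables are the columns assigned to leaves below $v$. They must contribute $w$ to the rows of the proper ancestors of $v$, and $0$ to the rows in the subtree of $v$. Because of the slack, $P_v(w)$ always has an optimal solution. The restriction of such a solution to a child $c$ is optimal for $P_c(w_c)$, where $w_c$ is the contribution of this restriction.

Put $m_j\df\sigma_1+\dots+\sigma_j\le js$. The matrix of $P_v(w)$ is tree-fold with level sizes $(m_j,\sigma_{j+1},\dots,\sigma_\tau)$, also after adding a unit column. By (G3), its Graver elements have $\ell_1$-norm at most
\[
\gamma_j\df(2js\Delta+1)^{(m_j+1)S/S_j}.
\]
Let $W_j$ be the set of integer vectors of dimension $m_j$ and $\ell_\infty$-norm at most $\Delta\gamma_j$.

\emph{The repair procedure.}
The procedure $\textsc{Repair}(v,w,x)$ returns an optimal solution of $P_v(w)$, under the promise that one exists within $\ell_1$-distance $\gamma_j$ of $x$.
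If $v$ is not a leaf, it is also given, for each child $c$, an optimal solution of $P_c(w_c)$. Here $w_c$ is the contribution of the restriction of $x$ to $c$.

Suppose first that $v$ is not a leaf. For each child $c$, we compute optimal solutions of $P_c(w_c+e)$ for all $e\in W_j$. To do so, we explore $W_j$ from $e=0$ in unit steps. Each step is one call of $\textsc{Repair}$ at $c$, starting from the optimal solution for the previous right-hand side. By Lemma~\ref{lem:sens}$\,ii)$ the promise holds, and the restrictions of that solution supply the required solutions for the children of $c$.

We then choose one vector $e_c\in W_j$ per child, such that $\sum_c(w_c+e_c)$ equals $w$ on the rows of the proper ancestors and $0$ on the rows of $v$. A dynamic program over the children finds the cheapest choice among those whose partial sums of the $e_c$ stay in $W_j$. The promised optimum gives such a choice, since its vectors $e_c$ satisfy $\sum_c\|e_c\|_\infty\le\Delta\gamma_j$. Hence the result is optimal.

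If $v$ is a leaf, we run the same dynamic program over its columns. The options for a column are the changes of its variable by at most $\gamma_\tau$ that respect its bounds.

Let $t_j$ bound the time of a call at depth $j$, divided by the number of columns below the node. Then $t_\tau\le|W_\tau|^{O(1)}$ and $t_j\le|W_j|\,t_{j+1}+|W_j|^{O(1)}$. Hence every $t_j$ is at most $\prod_{i=1}^\tau|W_i|^{O(1)}$.
With $s_j\df\max_{i\le j}\sigma_i$, we have $m_j(m_j+1)\le j^2s_j(s_j+1)$ and $S_j\ge2^{j-1}(s_j+1)$. Therefore
\[
\sum_{j=1}^\tau\log|W_j|
=O\Big(\sum_{j=1}^\tau\frac{m_j(m_j+1)}{S_j}\,S\log(js\Delta)\Big)
=O\Big(sS\sum_{j\ge1}\frac{j^2\log(js\Delta)}{2^{j}}\Big)
=O\big(sS\log(s\Delta)\big).
\]
So every call takes time $(s\Delta)^{O(sS)}n$.

\emph{Opening the box.}
Start with all original variables fixed to $0$. Then $x=0$ is optimal. Relax their bounds one unit at a time, until they reach $l$ and $u$.
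Suppose that $x$ was optimal and that we relax a bound of a column at the leaf $v_\tau$, whose path is $v_1,\dots,v_\tau$. The restrictions of $x$ to all nodes off this path remain optimal.
For $j=\tau,\dots,1$, call $\textsc{Repair}$ at $v_j$ with the restriction of $x$, keeping its contribution as the right-hand side. The promise holds by Lemma~\ref{lem:sens}$\,i)$. For $j<\tau$, the solution for the child $v_{j+1}$ is the one just computed. The last call returns a new optimum of the whole IP. In total, we use time $(s\Delta)^{O(sS)}n\|u-l\|_1$.

\emph{Scaling.}
Now consider a general IP with a known feasible point $x^0$. We use proximity scaling~\cite{HS90,theory}: for decreasing $i$, we compute an optimum among the feasible points of $x^0+2^i\Z^n$. For $2^i>\|u-l\|_\infty$, this is $x^0$.

Let $x$ be optimal for $i+1$, and let $x+2^ih^*$ be optimal for $i$. By (G1), write $h^*=\sum_{r=1}^n\mu_rg_r$ with $\mu_r\ge0$, and put $h\df\sum_r2\lfloor\mu_r/2\rfloor g_r$. The point $x+2^ih$ is feasible for $i+1$, so it is no cheaper than $x$. By (G2), the point $x+2^i(h^*-h)$ is optimal for $i$. Moreover, $\|h^*-h\|_\infty\le2n\gamma_1$.
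It thus suffices to minimize $f(x+2^ih')$ subject to $Ah'=0$, the bounds, and $\|h'\|_\infty\le2n\gamma_1$. This IP has the special form solved above.

Finally, to find $x^0$, we apply the same algorithm to $Ax+y=b$. Each $y_i$ is bounded between $0$ and $(b-Al)_i$, the starting point is $(l,b-Al)$, and the objective is $\|y\|_1$. The additional unit columns do not change the dual graph. \qed
\end{proof}

\section{Ties, Queries, and the Graver Basis}
\label{sec:query}

We now show that Lemma~\ref{lem:dip} has a converse, for every matrix. Only queries are counted in the next theorem, not computation. We drop variables with $l_j=u_j$, and put $U\df\|u-l\|_\infty$.

\begin{theorem}[Ties determine the number of queries]
\label{thm:query}
For every non-empty feasible set $X$, a deterministic algorithm minimizes any separable convex function over $X$ with $O\big(n^2\omega(X)\log(U+1)\big)$ queries. Moreover,
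\[
\omega(X)\le\min\{g_\infty(A)+1,\ 2^n\}.
\]
\end{theorem}

For $l_j\le t<u_j$, the \emph{secant} $\ell_{j,t}$ is the affine function that agrees with $f_j$ at $t$ and $t+1$. By convexity, $\ell_{j,t}\le f_j$ on the integers. A \emph{model} $B$ consists of non-empty sets $B_j\subseteq\{l_j,\dots,u_j-1\}$. It defines the lower bound $f^B\df\sum_jf^B_j$ on $f$, where $f_j^B\df\max_{t\in B_j}\ell_{j,t}$.

\paragraph*{Proof idea.}
First we show that $\omega(X)$ secants per variable suffice to certify the optimal value, since a larger irredundant certificate could be turned into a larger tie. The algorithm does not know this certificate. However, whenever its own model is misleading, it makes one step of a binary search for some secant of the certificate.

\begin{lemma}
\label{lem:helly}
For every separable convex $f$, there is a model $B$ with $\min_Xf^B=\min_Xf$ and $|B_j|\le\omega(X)$ for all $j$.
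\end{lemma}

\begin{proof}
Let $\nu\df\min_Xf$. The model with all secants has $f^B=f$. Take an inclusion-minimal model $B$ with $\min_Xf^B=\nu$, and fix $j$ with $|B_j|\ge2$. Put $f^-\df\sum_{i\ne j}f_i^B$. On $T\df\{x_j:x\in X\}$, define
\[
\psi(t)\df\nu-\min\{f^-(x):\ x\in X,\ x_j=t\}.
\]
The maximum of the secants in $B_j$ is at least $\psi$ on $T$. By minimality, each of them is needed at some point of $T$, where all the others are below $\psi$.

Shift these lines down one after another, each as far as possible while their maximum stays at least $\psi$ on $T$. A line that is needed at some point remains so when the others are lowered. Hence each line $\ell$ stops when it touches $\psi$ at a point $t_\ell\in T$ where all other lines are strictly below $\psi$. This remains true during later shifts, and the points $t_\ell$ are distinct.

With the shifted lines and a small $\delta>0$, let
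\[
\varphi(t)\df\max_\ell\big(\ell(t)+\delta(t-t_\ell)^2\big).
\]
This function is strictly convex and at least $\psi$ on $T$. If $\delta$ is small enough, it equals $\psi$ at every $t_\ell$. So $f^-(x)+\varphi(x_j)$ has minimum $\nu$ on $X$, and this minimum is attained with $x_j=t_\ell$ for every $\ell$. Thus $|B_j|\le\omega(X)$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:query}]
The algorithm keeps a model $C$ whose secants it has queried, starting with $C_j=\{l_j,u_j-1\}$.
In each round, it takes the lexicographically smallest minimizer $x$ of $f^C$ over $X$, and queries all $f_j(x_j)$. If $f(x)=f^C(x)$, then $x$ is optimal and it stops.
Otherwise, it considers every $j$ with $f_j(x_j)>f_j^C(x_j)$. As the model is exact at $t$ and $t+1$ for $t\in C_j$, there are consecutive elements $t<t'$ of $C_j$ with $t+1<x_j<t'$. The algorithm adds $\lfloor(t+t')/2\rfloor$ to $C_j$. A round takes at most $3n$ queries.

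For the analysis, add to $f$ a tiny linear function that breaks ties lexicographically. It is then added to every $f^C$ as well. There are finitely many models and points, so we can choose it such that the run is unchanged and every model has a unique minimizer. Let $x^*$ minimize $f$, let $\nu\df f(x^*)$, and take $B$ from Lemma~\ref{lem:helly}.

Consider a round in which the algorithm does not stop. Then $f^C(x)<\nu$. Indeed, otherwise $\nu\le f^C(x)\le f^C(x^*)\le\nu$, so $x=x^*$ by uniqueness, and $f(x)=f^C(x)$.
Since $f^B(x)\ge\nu$, there are $j$ and $t^*\in B_j$ with $\ell_{j,t^*}(x_j)>f_j^C(x_j)$. In particular, the algorithm splits a gap $(t,t')$ of $C_j$ around $x_j$.
By convexity, $t^*\le t$ would imply $\ell_{j,t^*}(x_j)\le\ell_{j,t}(x_j)$, and $t^*\ge t'$ would imply $\ell_{j,t^*}(x_j)\le\ell_{j,t'}(x_j)$. Hence $t<t^*<t'$.
So the round halves a gap that contains an element of $B$. This happens at most $\lceil\log_2U\rceil$ times for each of the at most $n\,\omega(X)$ elements, which proves the first claim.

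For the second claim, let $x,x'$ minimize a separable convex $f$ with $f_j$ strictly convex. Decompose $x'-x$ by (G1). If two summands were non-zero in coordinate $j$, and $g$ were one of them, then (G2) would give $f(x+g)+f(x'-g)<f(x)+f(x')$. This is impossible, so $|x_j-x'_j|\le g_\infty(A)$.
Likewise, if $x\equiv x'\pmod 2$ and $x_j\ne x_j'$, then their midpoint would be feasible and cheaper. \qed
\end{proof}

The tie number can be far smaller than the Graver norm. If the kernel of $A$ is one-dimensional, as for the norm bounds in~\cite{HKKLL24}, then $\omega(X)\le2$. Our constructions show that, in the worst case over a class, the Graver norm is nevertheless the right measure.

\begin{corollary}
\label{cor:tight}
\leavevmode
\begin{enumerate}
\item Among tree-fold IPs with level sizes $\sigma$, the largest tie number lies between $\Delta^{S/3-1}$ and $(2\|\sigma\|_\infty\Delta+1)^{S-1}+1$.
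\item For $2$-stage stochastic IPs with stage sizes $(1,s)$ and large $s$, the optimal parameter dependence is $2^{(s\Delta)^{\Theta(s)}}$, both for queries and for time.
\end{enumerate}
\end{corollary}

\begin{proof}
The first item combines the proof of Theorem~\ref{thm:tree} with Theorem~\ref{thm:query} and (G3).

The lower bound in the second item is Theorem~\ref{thm:multi}. The upper bound follows from the algorithm of~\cite{theory} and the estimate $g_\infty(A)\le2^{(s\Delta)^{O(s)}}$ of Klein~\cite{Klein22}. We recall the argument for the estimate.
Together with the first-stage variable, a scenario has at most $s+1$ columns, and hence rank at most $s+1$. By (G3), its Graver elements have norm at most $G=(s\Delta)^{O(s)}$. Let $N\df\lcm(1,\dots,G)=2^{O(G)}$.
Take a Graver element $g$ of $A$ with first-stage entry $\xi\ge0$, and decompose it in each scenario by (G1). A summand with first-stage entry $0$ must be all of $g$. Otherwise, all summands have first-stage entries in $\{1,\dots,G\}$.
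If $\xi>GN$, then in each scenario the summands with some common first-stage entry contribute more than $N$, so some of them contribute exactly $N$. Together these would split $g$. Hence $\xi\le GN$ and $\|g\|_\infty\le G^2N$. \qed
\end{proof}

\section{Consequences for Tree-Depth}
\label{sec:td}

A connected graph has tree-depth at most $d$ exactly if it has type $(1,\dots,1)\in\Z^d$. The \emph{primal} and \emph{dual tree-depth} of $A$ are the tree-depths of its primal and dual graph. Different components give independent IPs. For $\sigma=(1,\dots,1)$, we have $S=2^d$, $S'=2^{d-1}$, and $L=2^{d-1}-1$ in Theorem~\ref{thm:tree}. So Corollaries~\ref{cor:multi} and~\ref{cor:tree} and Theorem~\ref{thm:alg} give the following.

\begin{corollary}
Consider algorithms that solve~\eqref{IP} in time $F(d,\Delta)|I|^{O(1)}$, and let $d$ be sufficiently large.
\begin{enumerate}
\item If $d$ is the dual tree-depth, then the best possible $F$ is $\Delta^{\Theta(2^d)}$.
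\item If $d$ is the primal tree-depth, then $F\ge2^{\Delta^{\Omega(2^d)}}$.
\end{enumerate}
\end{corollary}

For primal tree-depth, the Graver bound of Klein and Reuter~\cite{KR22} and the algorithm of~\cite{theory} give $F\le2^{\Delta^{2^{O(d\log d)}}}$. Hence the two parameters differ by exactly one exponential, unconditionally.

Our bounds are not tight in every regime. We have not determined the constants in the exponents, nor the effect of a large first stage. For large level sizes, the exponents in Corollary~\ref{cor:tight}(1) differ by a factor of at most $O(\log\|\sigma\|_\infty)$, and the exponent of the running time in Theorem~\ref{thm:alg} has a further factor $\|\sigma\|_\infty$. For one level of fixed size and a linear objective, Chen, Mao, and Zhang~\cite{CMZ26} have removed that last factor from the exponent of $\Delta$.

\end{document}
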